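# Quantum invariants of finite covers of three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge5$ be prime to $6$. Gilmer proved a congruence modulo $p$ between the $SU(2)$ quantum invariants of a 3-manifold and of a regular cover whose group is a $p$-group. We prove a converse for arbitrary finite covers. Among elements of $\mathbb Z[e^{2\pi i/r}]$ divisible by a fixed power of $2r$, the invariants of a closed hyperbolic 3-manifold and of a cover with given monodromy can be prescribed freely, subject only to Gilmer's congruence. We also prescribe the invariants of all intermediate covers at once, and show that Gilmer's restriction on $r$ for branched covers is sharp. The source of these results is that every vertex model with sufficiently divisible weights is computed exactly by the quantum invariants of the covers of one 3-manifold.

## 1 Introduction

Throughout, $r\ge 5$ is an integer prime to $6$, and manifolds are compact and oriented. Write $\xi_a=e^{2\pi i/a}$ and
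$$\mathcal O=\mathbb Z[\xi_r],\qquad \Lambda=\mathcal O[\tfrac1{2r}],\qquad R_r=\mathbb Z[\tfrac1{2r},\xi_{8r}].$$
Let $w_r(M)\in R_r$ be the Witten–Reshetikhin–Turaev $SU(2)$ invariant of a closed 3-manifold, normalized as in [G1]. Thus $w_r(S^1\times S^2)=1$ and $w_r(S^3)=\eta=\sqrt{2/r}\,\sin(\pi/r)$. The number $\kappa=\xi_8\xi_{4r}^{-1}$ is a primitive $8r$th root of unity.

A $p_1$-structure on a connected $M$ is specified by an integer $\sigma$, and an unbranched cover will always carry the induced structure. For a $d$-fold cover with signature defect $\operatorname{def}$, the invariants of the structured manifolds are
$$\langle M\rangle=\kappa^{\sigma}w_r(M),\qquad \langle \tilde M\rangle=\kappa^{d\sigma-3\operatorname{def}(\tilde M\to M)}w_r(\tilde M).$$
Gilmer [G1, Theorem 1′] showed that if the cover is regular and $d$ is a power of a prime $p\nmid 2r$, then
$$\langle\tilde M\rangle\equiv\langle M\rangle^{d}\pmod p.\tag{1.1}$$
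The same then holds for any connected cover whose monodromy group is a $p$-group. To see this, apply (1.1) to the Galois closure over $M$ and over $\tilde M$, and use that the $p$th power map of $R_r/p$ is injective.

It is natural to ask what else connects the two invariants. There might be a finer congruence, an inequality, or a relation for other groups. Our first theorem rules these out, away from the primes dividing $2r$.

**Theorem 1.** *Let $G$ be a transitive permutation group of degree $d>1$. There is an $N=N(r,G)$ with the following property. Let $a,b\in(2r)^N\mathcal O$. If $G$ is a $p$-group with $p\nmid 2r$, assume $b\equiv a^d\pmod p$. Then there are a closed hyperbolic $M$ with a $p_1$-structure and a $d$-fold cover $\tilde M$ with monodromy group $G$ such that*
$$\langle M\rangle=a,\qquad\langle\tilde M\rangle=b.$$

For example, take $r=5$, $d=3$ and $N$ large. The pair $(a,b)=(10^N,0)$ cannot come from a regular 3-fold cover, by (1.1), but it does come from an irregular one. The pair $(3\cdot10^N,0)$ comes from both kinds.

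Next we consider all intermediate covers together. For subgroups $H,K$ of a finite group $G$, let $m(H,K)$ be the number of $G$-maps $H\backslash G\to K\backslash G$. A vector $(x_H)$, indexed by conjugacy classes of subgroups, is a *ghost vector* over a ring $R\subset\mathbb C$ if there are $u_K\in R$ with
$$x_H=\sum_K m(H,K)\,u_K^{|K|/|H|}.\tag{1.2}$$
The sum is over the classes $K$ with $m(H,K)\ne0$. Dress and Siebeneicher [DS] proved that the ghost vectors form a ring under componentwise operations. For $G=\mathbb Z_p$, condition (1.2) says $x_1\equiv x_G^p \pmod p$.

Say that a regular $G$-cover *bounds* if it is the boundary of a regular $G$-cover of a 4-manifold.

**Theorem 2.** *For every finite group $G$ there is an $N=N(r,G)$ such that the following are equivalent for a vector $(x_H)$ with entries in $(2r)^N\mathcal O$.*

1. *$(x_H)$ is a ghost vector over $\Lambda$.*
2. *Some closed hyperbolic $M$ with a $p_1$-structure has a connected regular $G$-cover $\tilde M$ which bounds and satisfies $\langle\tilde M/H\rangle=x_H$ for all $H$.*

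Both theorems come from a statement about vertex models. Let $F_k$ be the free group on $g_1,\dots,g_k$, with $k\ge1$. Let $I$ be a finite set and $t$ a function on $I^k\times I^k$. For a finite right $F_k$-set $\Omega$, put
$$Z_t(\Omega)=\sum_{s\colon\Omega\times\{1,\dots,k\}\to I}\ \prod_{o\in\Omega}t\big(s(o,1),\dots,s(o,k);\ s(og_1,1),\dots,s(og_k,k)\big).$$
This is the partition function of a general vertex model on the Schreier graph of $\Omega$. Given a homomorphism $\pi_1M\to F_k$, let $M_\Omega$ be the cover of $M$ with fiber $\Omega$.

**Theorem 3.** *There is an $N=N(r,k,|I|)$ with the following property. For every $t\colon I^k\times I^k\to(2r)^N\mathcal O$ there are a closed hyperbolic $M$ with a $p_1$-structure and an epimorphism $\pi_1M\to F_k$ such that*
$$\langle M_\Omega\rangle=Z_t(\Omega)\quad\text{for every finite $F_k$-set }\Omega.$$

For $k=1$, the invariants of the cyclic covers are therefore the traces of the powers of a prescribed matrix. Compare the Turaev–Viro modules of [G2].

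For a $\mathbb Z_p$ action with fixed points, Gilmer obtained $w_r(\tilde M)\equiv\kappa^{j} w_r(M)^p \pmod p$ for some $j$, provided that $r$ divides $\frac{p\pm1}2$ [G1, Theorem 2]. This hypothesis is exactly the right one.

**Theorem 4.** *Let $p\nmid 2r$ be a prime such that $r$ divides neither $\frac{p+1}2$ nor $\frac{p-1}2$. There is an $N=N(r,p)$ with the following property. For all $a,b\in(2r)^N\mathcal O$ there is a connected $p$-fold branched cyclic cover $\tilde M\to M$ of closed 3-manifolds with $w_r(M)=a$ and $w_r(\tilde M)=b$, up to powers of $\kappa$.*

We record two consequences.

**Corollary 1.** *Let $G$ be a finite group. No nonzero complex polynomial, with one variable for each conjugacy class of subgroups $H$, vanishes at $(w_r(\tilde M/H))_H$ for all free orientation-preserving $G$-actions on closed connected 3-manifolds $\tilde M$.*

**Corollary 2.** *No algorithm decides, given a closed 3-manifold $M$ and an epimorphism $\pi_1M\to\mathbb Z^2$, whether one of the associated $\mathbb Z_n\times\mathbb Z_n$-covers has $w_r\ne0$.*

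With $\mathbb Z$ in place of $\mathbb Z^2$ the question is decidable, since it asks whether a matrix fails to be nilpotent.

Our results have three limitations. We do not treat $r$ divisible by $2$ or $3$. We do not determine the relations at the primes dividing $2r$. Some do exist: for $r$ prime, $N$ must grow with $G$, because a large rank of $H_1(M;\mathbb Z_r)$ forces a high power of $1-\xi_r$ to divide the invariant [CM]. Finally, $r$ is fixed, so nothing is proved about the behavior of a fixed cover as $r\to\infty$, which is the subject of the conjecture of Chen and Yang [CY].

Further necessary conditions for periodicity appear in [Ch] and [CL]. For a single manifold, Larsen and Wang [LW] and Wong [W] proved density theorems for the values of the $SO(3)$ invariant. That graph manifolds compute partition functions goes back to Turaev's shadow formula [T], and Galindo [Ga] uses this to study complexity. The exchange of colors for surgeries in Section 2 is taken from [G3] and [CG]. The Boolean manipulations of Section 3 are of a standard kind; compare [BK]. Operators on the brackets of tangles, as in Section 4, were used in [EKT].

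In Section 2 we collect what we need about the TQFT of [BHMV]. In Section 3 we realize every tensor on two colors by a 3-manifold, up to a unit. In Section 4 we construct a unipotent operation on tangles, and use it to make the unit independent of the tensor. Section 5 contains the proofs of Theorems 1, 2 and 3 and of the corollaries. Section 6 contains the proof of Theorem 4.

## 2 Quantum invariants and cobordisms between tori

We use the TQFT $V_{2r}$ of [BHMV] over $R_r$, with $A=-\xi_{4r}$, as in [G1, Section 3]. Cobordisms carry $p_1$-structures. By altering the structure in a ball we can multiply the induced map by any $8r$th root of unity. A connected sum, or the addition of an $S^1\times S^2$ summand, multiplies it by $\eta^{-1}$.

Put $[n]=\sin(n\pi/r)/\sin(\pi/r)$ and $\Delta_i=(-1)^i[i+1]$. These lie in $\mathcal O$, and $[n]$ is a unit of $\mathcal O$ when $n$ is prime to $r$. If $\zeta\ne1$ is an $r$th root of unity, then $1-\zeta$ divides $r$ and so is a unit of $\Lambda$. In particular $\eta^2\in\Lambda^\times$.

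The module $V=V(S^1\times S^1)$ has basis $e_0,\dots,e_{r-2}$, where $e_i$ is $S^1\times D^2$ with its core colored $i$. Write $f_n=e_{n-1}$, and extend this to all integers by $f_{-n}=-f_n$ and $f_{n+2r}=f_n$. The following facts are standard [BHMV, T]. Each holds for a suitable $p_1$-structure.

**(Z1)** The mapping cylinders of the usual generators of $SL_2(\mathbb Z)$ induce
$$Sf_n=\sqrt{2/r}\sum_{m=1}^{r-1}(-1)^{m+n}\sin(mn\pi/r)f_m,\qquad Tf_n=\xi_{4r}^{n^2-1}f_n.$$

**(Z2)** If $\Sigma$ is a connected surface with $m$ incoming and $n$ outgoing circles, then $\Sigma\times S^1$ induces
$$\sum_i(\eta\Delta_i)^{\chi(\Sigma)}\,e_i^{\otimes n}\otimes(e_i^*)^{\otimes m}.$$

**(Z3)** A collar containing a longitude colored $c$ sends $e_i$ to $\sum e_l$. The sum is over those $l$ for which $c+i+l$ is even and at most $2r-4$, and $|c-i|\le l\le c+i$.

Call a linear map $V^{\otimes m}\to V^{\otimes n}$ *geometric* if it is induced by a connected cobordism containing no link. Let $\mathcal U$ be the group generated by $\kappa$, $\eta$ and $\Lambda^\times$. Call a map *almost geometric* if its product with some element of $\mathcal U$ is geometric.

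Almost geometric maps are closed under composition and tensor product, since components can be joined by connected sums. By (Z2) for an annulus, inputs can be turned into outputs and conversely without changing the matrix entries.

**Lemma 1.** *If $j$ is prime to $2r$, the map $\Gamma_j\colon f_n\mapsto f_{jn}$ is induced by a mapping cylinder.*

**Proof.** Choose $j'$ with $jj'\equiv1\pmod{4r}$. We show that $ST^jST^{j'}ST^j$ is $\Gamma_j$ times an $8r$th root of unity.

The map $f_n\mapsto(-1)^nf_n$ commutes with $T$ and $\Gamma_j$, so we may drop the signs in $S$. Identify $V\otimes\mathbb C$ with the odd functions on $\mathbb Z/2r$. Up to $8r$th roots of unity, $S$ is then the transform $\Phi$ with kernel $(2r)^{-1/2}\xi_{2r}^{mn}$, and $T$ is multiplication $Q$ by $\xi_{4r}^{n^2}$.

Completing the square, $\Phi Q^{j'}\Phi$ has kernel
$$\frac1{2r}\sum_{l\bmod 2r}\xi_{4r}^{j'l^2+2l(m+n)}=\frac{\gamma}{2r}\,\xi_{4r}^{-j(m+n)^2},\qquad \gamma=\sum_{l\bmod 2r}\xi_{4r}^{j'l^2}.$$
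So $Q^j\Phi Q^{j'}\Phi Q^j$ has kernel $\frac{\gamma}{2r}\xi_{2r}^{-jmn}$, and composing with $\Phi$ gives $(2r)^{-1/2}\gamma\,\Gamma_j$. The Gauss sum $\gamma$ is a Galois conjugate of $\sqrt{2r}\,\xi_8$. Hence $(2r)^{-1/2}\gamma$ is an eighth root of unity. ∎

**Lemma 2.** *A connected cobordism containing a framed link with colors in $\{2,r-3\}$ induces a geometric map. The same is true of a solid torus containing a framed link colored $1$ which meets a meridian disk transversely in an even number of points.*

**Proof.** We have $e_2=\Gamma_3e_0$ and $e_{r-3}=\Gamma_{r-2}e_0$. So a neighborhood of each component can be replaced by a reglued empty solid torus. This proves the first assertion.

For the second, recall the symmetry principle [KM, L]. Changing the color of a component $L_0$ of a link in $S^3$ from $i$ to $r-2-i$ multiplies the bracket by an $8r$th root of unity. This root depends on the colors $c_l$ of the other components $L_l$ only through the factor $\prod_l(-1)^{c_l\operatorname{lk}(L_0,L_l)}$.

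Embed the solid torus in $S^3$ in the standard way, and add the core of the complementary solid torus with color $c$. Change every color $1$ of our link to $r-3$. The total linking number with the added core is even, so the resulting factor does not depend on $c$. These pairings determine a vector of $V$. The vector has therefore changed only by an $8r$th root of unity, and the first assertion applies. ∎

## 3 Tensors on two colors

Let $B=\Lambda e_0\oplus\Lambda e_2\subset V$. By (Z3), two parallel cores colored $r-3$ represent $e_0+e_2$. So this vector is geometric.

**Lemma 3.** *The projection $\Pi$ which fixes $e_0,e_2$ and kills the other $e_i$ is almost geometric. So is a map $\mu\colon V\otimes V\to V$ with $\mu(e_i\otimes e_l)=\delta_{il}e_i$ for $i,l\in\{0,2\}$.*

**Proof.** Let $\mu_1$ be the map (Z2) for a pair of pants, and put $\mu_j=\Gamma_j^{-1}\mu_1(\Gamma_j\otimes\Gamma_j)$. For $0<m,n<r$,
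$$\mu_j(f_m\otimes f_n)=\delta_{mn}(-1)^{n-1}(\eta[jn])^{-1}f_n.$$
The map $P_j=\mu_j(\,\cdot\otimes(e_0+e_2))$ multiplies $e_0$ by $(\eta[j])^{-1}$, multiplies $e_2$ by $(\eta[3j])^{-1}$, and kills the other $e_i$.

Multiplication by $3$ permutes $(\mathbb Z/2r)^\times$. Thus $\prod_j[3j]=\prod_j[j]$, with $j$ running over this group. Up to elements of $\mathcal U$, we obtain $\Pi=\prod_jP_j$ and may take $\mu=\big(\prod_{j\ne1}P_j\big)\mu_1$. ∎

**Proposition 1.** *Every element of $B^{\otimes n}$, $n\geq1$, is almost geometric.*

**Proof.** Let $\mathcal F$ consist of the functions $f\colon\{0,1\}^n\to\Lambda$, for all $n$, such that
$$\sum_xf(x)\,e_{2x_1}\otimes\dots\otimes e_{2x_n}$$
is almost geometric. Using $e_0+e_2$ and $\mu$, we see that $\mathcal F$ is closed under permuting variables, adding unused variables, pointwise products, and summing over a variable. It is also closed under multiplication by $\Lambda^\times$.

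Take (Z3) with $c=2$ and compose with $\Pi$ on both sides. This shows that $\mathcal F$ contains the function $x\vee y$, which is $0$ at $(0,0)$ and $1$ elsewhere.

Let $\mathcal C$ be the set of $c\in\mathcal O$ for which $x\mapsto c^x$ is in $\mathcal F$, where $c^0=1$. This set is closed under products. Since $T(e_0+e_2)=e_0+\xi_r^2e_2$, it contains every $r$th root of unity.

*Step 1: $-1\in\mathcal C$.* Fix a prime $\ell$ dividing $r$. For $\zeta$ of order $\ell$, put
$$s_l(\zeta)=1+\zeta+\dots+\zeta^{l-1}=\frac{1-\zeta^l}{1-\zeta}.$$
We show by induction on $l\le\ell-1$ that $s_l(\zeta)\in\mathcal C$ for every such $\zeta$. The case $l=1$ is clear.

The product of $s_l(\zeta)$ over all $\zeta$ of order $\ell$ is $1$. So the inductive hypothesis gives $u=(\zeta s_l(\zeta))^{-1}\in\mathcal C$. Now
$$u^{-1}\sum_y(x\vee y)\,u^y=(1+u^{-1})^x=s_{l+1}(\zeta)^x,$$
which completes the induction. As $s_{\ell-1}(\zeta)=-\zeta^{-1}$, we get $-1\in\mathcal C$.

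*Step 2: negation.* We have the identity
$$\sum_yc^{1-y}\prod_{i=1}^n(x_i\vee y)=1+c\,x_1\cdots x_n.\tag{3.1}$$
Taking $c=-1$ and $n=2$ shows $1-x_1x_2\in\mathcal F$. Its product with $x_1\vee x_2$ is the indicator function of $x_1\ne x_2$. So $\mathcal F$ is closed under replacing a variable $x$ by $1-x$. It follows that (3.1) belongs to $\mathcal F$ for every $c\in\mathcal C$.

*Step 3: all functions.* The case $n=1$ of (3.1) shows that $\mathcal C$ is closed under $c\mapsto1+c$. Since $c\pm\xi_r^l=\pm\xi_r^l(1\pm\xi_r^{-l}c)$, we conclude that $\mathcal C=\mathcal O$.

By negating variables in (3.1), we obtain every $\mathcal O$-valued function which equals $1$ away from a single point. Any $\mathcal O$-valued function is a product of $2^n$ of these. Multiplying by powers of $\frac1{2r}$ gives all $\Lambda$-valued functions. ∎

## 4 A unipotent operation on tangles

In Proposition 1 each pair of pants contributes a factor $\eta^{-1}$, and the number of pants grows with the entries of the tensor. To obtain a fixed exponent $N$, we need a way of adding integers which contributes no such factor.

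Put $\zeta=-A^2$, a primitive $r$th root of unity. The value of a circle is $\delta=\zeta+\zeta^{-1}=-2\cos(\pi/r)$. Let
$$\beta=(2-\delta)(1+\delta)/\delta.$$
Both $\delta$ and $\beta$ are units of $\Lambda$, because
$$2-\delta=(1-\zeta)(1-\zeta^{-1}),\qquad 1+\delta=\zeta^{-1}\frac{1-\zeta^3}{1-\zeta},\qquad \delta=\zeta^{-1}\frac{1-\zeta^4}{1-\zeta^2}.$$

**Lemma 4.** *For every $m\in\mathbb Z$, the vector $\delta e_0+m\beta(e_0+e_2)$ is geometric.*

**Proof.** Consider framed tangles in a ball with four endpoints, allowing closed components. Their Kauffman bracket module has basis $h$ (two horizontal arcs) and $v$ (two vertical arcs). Let $D(u)$ be the operator which fixes $h-v/\delta$ and multiplies $v$ by $u$. Thus
$$D(u)h=h+\frac{u-1}{\delta}\,v.$$
We use three kinds of operation on tangles.

*Rotation.* A quarter turn induces the operator $\rho$ which exchanges $h$ and $v$.

*Twisting.* A crossing of the two right-hand ends induces $A\,D(-A^{-4})$ or its inverse. So $r$ crossings induce $A^rD(-1)$.

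*Encircling.* Let $j$ be prime to $2r$. A longitude colored $1$ acts on $V$ by $f_n\mapsto f_{n+1}+f_{n-1}$. Its image under the mapping class of Lemma 1 is a curve which acts by $f_n\mapsto f_{n+j}+f_{n-j}$. Pushing this curve into the solid torus gives a framed knot $K_j$ which represents $f_{1+j}+f_{1-j}$. If the core is written as $z=y+y^{-1}$, this element is $y^j+y^{-j}$.

A circle around a strand colored $i$ acts as $z$ evaluated at $y=-A^{2(i+1)}$. Now place $K_j$ along a circle surrounding the two right-hand ends of a tangle. These ends have total color $0$ in $v$ and total color $2$ in $h-v/\delta$. The induced operator is therefore
$$E_j=\alpha_{3j}D(\alpha_j/\alpha_{3j}),\qquad\text{where }\alpha_j=-2\cos(j\pi/r).$$

Let $\mathcal G$ be the monoid generated by all these operators and the $8r$th roots of unity. The product of the $E_j$ over $j\in(\mathbb Z/2r)^\times$ is the scalar $\prod_j\alpha_j$. This is the norm of $\alpha_1=-[2]\in\mathcal O^\times$, so it is $\pm1$. Hence $\mathcal G$ is a group.

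Let $j$ be whichever of $\frac{r\pm1}2$ is odd. It is prime to $2r$, and
$$\alpha_{3j}/\alpha_j=2\cos(2j\pi/r)-1=\delta-1.$$
So $E_j^{-1}D(-1)$ is a scalar multiple of $D(1-\delta)$. It follows that $\mathcal G$ contains
$$g=D(1-\delta)^{-1}\rho\,D(1-\delta)\qquad\text{and}\qquad g'=\rho\,D(-1)\,\rho.$$
Since $D(1-\delta)h=h-v$, we compute
$$gh=-h,\qquad gv=v+(1-\delta)h,\qquad g'h=-h,\qquad g'v=v-\tfrac2\delta h.$$
Thus $gg'$ fixes $h$ and sends $v$ to $v+(1-\delta+\frac2\delta)h=v+\beta h$. Applying $(gg')^m$ to $v$, we obtain a tangle whose bracket is $v+m\beta h$, up to an $8r$th root of unity.

Close this tangle by two parallel arcs running once around a solid torus. The closure of $h$ is $z^2=e_0+e_2$, and the closure of $v$ is $\delta e_0$. The resulting link meets a meridian disk twice, so Lemma 2 finishes the proof. ∎

**Proposition 2.** *For each $n$ there is an $N$ such that every element of $(2r)^N(\mathcal Oe_0\oplus\mathcal Oe_2)^{\otimes n}\subset V^{\otimes n}$ is geometric.*

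**Proof.** Let $t_1,\dots,t_J$ be a $\mathbb Z$-basis of $(\mathcal Oe_0\oplus\mathcal Oe_2)^{\otimes n}$. The vectors $b_0=\delta e_0$ and $b_1=\beta(e_0+e_2)$ form a $\Lambda$-basis of $B$.

Define $\Psi\colon B^{\otimes J}\to B^{\otimes n}$ on tensor products of these vectors as follows. The product with $b_1$ in position $l$ and $b_0$ elsewhere goes to $t_l$. All other products go to $0$. Then
$$\Psi\big((b_0+m_1b_1)\otimes\dots\otimes(b_0+m_Jb_1)\big)=\sum_lm_lt_l.$$

By Proposition 1, some connected cobordism induces $s\Psi$ on $B^{\otimes J}$, with $s\in\mathcal U$. After changing its $p_1$-structure and adding at most one $S^1\times S^2$ summand, we may assume $s\in\Lambda^\times$.

Attach to its inputs the manifolds given by Lemma 4. This shows that $s\sum m_lt_l$ is geometric for all integers $m_l$, with the same $s$. Now choose $N$ so that $(2r)^Ns^{-1}\in\mathcal O$. ∎

## 5 Unbranched covers

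### 5.1 Proof of Theorem 3

Choose $m\ge1$ and identify $I$ with a set of basis vectors of $B^{\otimes m}$, each a tensor product of copies of $e_0$ and $e_2$. Extend $t$ by zero. By Proposition 2 with $n=2km$, $t$ is the matrix of a connected cobordism $X$ from $k$ groups of $m$ tori to $k$ groups of $m$ tori.

Form $M_0$ by gluing the $j$th outgoing group of $X$ to the $j$th incoming group, for every $j$. Record $g_j^{\pm1}$ whenever a loop crosses a torus of the $j$th group. This defines a homomorphism $\phi\colon\pi_1M_0\to F_k$, which is onto because $X$ is connected.

The cover with fiber $\Omega$ consists of copies $X_o$ of $X$, for $o\in\Omega$. The $j$th outgoing group of $X_o$ is glued to the $j$th incoming group of $X_{og_j}$. By the gluing axiom its invariant is $Z_t(\Omega)$.

It remains to make the base hyperbolic. By Myers [My] and Thurston's hyperbolization theorem [Th], every homotopy class of loops in a closed connected 3-manifold contains a knot with hyperbolic complement. Choose such a knot in $M_0$ which is null-homotopic. Reglue its neighborhood by the $4rl$th power of the Dehn twist along a longitude. For large $l$ the result $M$ is hyperbolic, by the hyperbolic Dehn surgery theorem [Th].

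Since $T^{4r}=1$, the new solid torus, with a suitable $p_1$-structure, has the same vector as the old one. The homomorphism $\phi$ kills the peripheral subgroup of the knot, so it defines an epimorphism $\pi_1M\to F_k$. In each cover $M_\Omega$ the solid torus lifts to disjoint copies of itself. So the surgery changes none of the invariants. ∎

### 5.2 Proof of Theorem 2

Assume (1). Fix an epimorphism $F_k\to G$. Let $I$ be the disjoint union of the $G$-sets $K\backslash G$, one for each conjugacy class of subgroups. Let $c$ be the power of $2r$ which Theorem 3 assigns to $k$ and $I$.

The vector $x'_H=c^{-[G:H]}x_H$ is again a ghost vector over $\Lambda$; one multiplies the $K$th coordinate in (1.2) by $c^{-[G:K]}$. Let $u_K\in\Lambda$ now denote the coordinates of $x'$.

The system (1.2) is triangular, with diagonal coefficients $m(H,H)\ne0$. So each $u_K$ is a polynomial in the $x'_H$, with rational coefficients depending only on $G$ and with no constant term. If $N$ is large in terms of $r$ and $G$, the $u_K$ are therefore integral at the primes dividing $2r$. Hence $u_K\in\mathcal O$.

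Define $u\colon I\to\mathcal O$ to be $u_K$ on the identity coset of $K\backslash G$, and $1$ on the other cosets. Put
$$t(y,\dots,y;\ yg_1,\dots,yg_k)=c\,u(y)\qquad(y\in I),$$
and let $t$ vanish elsewhere. The only states which can contribute to $Z_t(H\backslash G)$ are those given by equivariant maps $H\backslash G\to I$. An equivariant map to $K\backslash G$ has fibers of size $|K|/|H|$. Thus
$$Z_t(H\backslash G)=c^{[G:H]}\sum_Km(H,K)u_K^{|K|/|H|}=x_H.$$
Theorem 3 now supplies $M$. Its $G$-cover is pulled back from a graph, and the oriented bordism group $\Omega_3$ of a graph is zero. So the cover bounds, and (2) holds.

For the reverse implication we count orbits of states, as Gilmer does for the Turaev–Viro invariant [G1, Theorem 4].

**Lemma 5.** *For any epimorphism $F_k\to G$ and any $t$ with values in a ring $R\subset\mathbb C$, the vector $(Z_t(H\backslash G))_H$ is a ghost vector over $R$.*

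**Proof.** The group $G$ acts by left multiplication on the states of the $F_k$-set $G$. The states of $H\backslash G$ are the $H$-invariant ones.

Take a state with stabilizer $K$, and let $u$ be its weight as a state of $K\backslash G$. Its orbit contains $m(H,K)$ states invariant under $H$. Each has weight $u^{|K|/|H|}$ as a state of $H\backslash G$. So every orbit contributes a ghost vector, and the sum is a ghost vector by [DS]. ∎

Assume (2). Extend the cover over a connected 4-manifold, and choose a handle decomposition with one 0-handle, $k\ge1$ 1-handles and no 4-handle. Let $P=\#^kS^1\times S^2$ be the boundary of the union of the 0- and 1-handles. Let $L\subset P$ be the attaching link of the 2-handles. The map $\pi_1P=F_k\to G$ is onto, and each component of $L$ lifts homeomorphically.

Every handle has $[G:H]$ lifts in the cover belonging to $H$. The surgery axioms of [BHMV] therefore give
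$$\langle\tilde M/H\rangle=s^{[G:H]}\,\langle P_H,L_H(\omega)\rangle.$$
Here $s$ is a product of powers of $\kappa$ and $\eta$ which does not depend on $H$. The pair $(P_H,L_H)$ is the cover of $(P,L)$, with every component colored by $\omega=\eta\sum\Delta_ie_i$.

Cut $P$ along $k$ spheres transverse to $L$, leaving a punctured 3-sphere containing a tangle. As the states of a sphere, take the disjoint union of bases of its TQFT modules over all colorings of its marked points. Sum the invariant of the punctured 3-sphere over all colorings of the tangle, inserting the factor $\eta\Delta_i$ at one chosen point of each component of $L$. This defines a function $t$, and the gluing axiom gives $\langle P_H,L_H(\omega)\rangle=Z_t(H\backslash G)$.

By Lemma 5 applied to $st$, the vector $(x_H)$ is a ghost vector over $R_r$. Its coordinates are rational polynomials in the $x_H$, so they lie in $R_r\cap\mathbb Q(\xi_r)=\Lambda$. This is (1). ∎

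### 5.3 Proof of Theorem 1

Let $H$ be a point stabilizer. It contains no nontrivial normal subgroup of $G$. Let $E\subset\mathcal O$ be the additive group generated by the elements
$$m(H,K)\,u^{|K|/|H|},\qquad u\in\mathcal O,\quad H\subset K\ne G.$$
Every element of $E$ is the entry $y_H$ of a ghost vector $y$ over $\mathcal O$ with $y_G=0$. Taking $K=H$ shows that $E$ has finite index.

Put $\mathcal O'=p\mathcal O$ if $G$ is a $p$-group with $p\nmid2r$, and $\mathcal O'=\mathcal O$ otherwise. Then $E\subset\mathcal O'$, because in the first case $m(H,K)\equiv[G:K]\equiv0\pmod p$.

We claim that no prime $\ell\nmid2r$ divides the order of $\mathcal O'/E$. Note that the $\ell$th power map of $\mathcal O/\ell$ is bijective.

Suppose $G$ is an $\ell$-group. Choose a maximal subgroup $K\supset H$. It is normal of index $\ell$, so $m(H,K)=\ell$. The elements $\ell u^{|K|/|H|}$ cover $\ell\mathcal O/\ell^2\mathcal O$, and the claim follows.

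Suppose $G$ is not an $\ell$-group. Following Dress [D], take a chain $H=K_0\subset K_1\subset\dots\subset K_n=K$ which cannot be extended, with each $K_i$ normal of index $\ell$ in $K_{i+1}$.

If $K$ were $G$, then $H$ would contain every element of order prime to $\ell$. These elements generate a nontrivial normal subgroup, so $K\ne G$.

The number $m(K_i,K)$ counts the fixed points of $K_i$ on $K\backslash G$. Since $K_{i+1}/K_i$ acts on these fixed points, the numbers $m(K_i,K)$ are all congruent modulo $\ell$. The last one is $[N_G(K):K]$, which is prime to $\ell$ because the chain cannot be extended. So the elements $m(H,K)u^{\ell^n}$ cover $\mathcal O/\ell$. This proves the claim.

Thus $(2r)^e\mathcal O'\subset E$ for some $e$. Let $N_2$ be the exponent in Theorem 2, and put $N=N_2+e$. The hypothesis says that $b-a^d\in(2r)^N\mathcal O'$. So $b-a^d=(2r)^{N_2}y_H$ for a ghost vector $y$ over $\mathcal O$ with $y_G=0$. Now
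$$x_K=a^{[G:K]}+(2r)^{N_2}y_K$$
is a ghost vector with entries in $(2r)^{N_2}\mathcal O$, and $x_G=a$, $x_H=b$. Apply Theorem 2 and take the intermediate cover belonging to $H$. ∎

### 5.4 Proof of Corollary 1

The coordinates $u_K$ in (1.2) are rational polynomials in the $x_H$ without constant term. So there is a positive integer $C$ such that every integer vector with entries divisible by $C$ satisfies condition (1) of Theorem 2. These vectors are Zariski dense.

The numbers $w_r(\tilde M/H)$ and $\langle\tilde M/H\rangle$ differ by $8r$th roots of unity. Given a polynomial relation among the former, multiply together all its rescalings by such roots in each variable. The product vanishes on a Zariski dense set, so the original polynomial is zero. ∎

### 5.5 Proof of Corollary 2

Let a finite set of Wang tiles be given, with edge colors in $I$. Take $k=2$, and let $t(\text{left},\text{bottom};\text{right},\text{top})$ be the indicator function of the tile set.

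The proof of Proposition 1 constructs, effectively, a cobordism whose matrix is $st$ for some $s\ne0$. Close it up as in 5.1, omitting the final surgery, and compose $\phi$ with $F_2\to\mathbb Z^2$. The invariant of the $\mathbb Z_n\times\mathbb Z_n$-cover is $s^{n^2}$ times the number of tilings of the $n\times n$ torus.

So some such cover has nonzero invariant exactly when the tiles admit a doubly periodic tiling of the plane. This is undecidable, by Gurevich and Koryakov [GK]. ∎

## 6 Branched $\mathbb Z_p$-covers

We now prove Theorem 4. Put $\Delta=\Delta_2=1+\xi_r+\xi_r^{-1}$, a unit of $\mathcal O$, and let $\epsilon=\Delta^{1-p}$.

**Lemma 6.** *Under the hypotheses of Theorem 4, the elements $\epsilon^2-1$ and $\epsilon^3-1$ generate the unit ideal of $\mathcal O/p$.*

**Proof.** Their difference is $\epsilon^2(\epsilon-1)$, which is a unit multiple of $\Delta^p-\Delta$. We have
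$$\Delta^p-\Delta\equiv\xi_r^{-p}(\xi_r^{p+1}-1)(\xi_r^{p-1}-1)\pmod p.$$
As $r$ is odd, it divides neither $p+1$ nor $p-1$. So both factors in parentheses divide $r$, and they are units modulo $p$. ∎

**Proof of Theorem 4.** Let $g$ generate $\mathbb Z_p$. Let $I$ be a $\mathbb Z_p$-set consisting of three fixed points $y_0,y_2,y_3$ and the free orbit of a point $y_1$. Identify $I$ with a set of basis vectors of $B^{\otimes m}$, as in 5.1.

Given $u_0,\dots,u_3\in\mathcal O$, put $u(y_i)=u_i$, and put $u=1$ at the other points of $I$. Let
$$\tau(y_2)=e_2\otimes e_0,\qquad\tau(y_3)=e_0\otimes e_2,\qquad\tau(y)=e_0\otimes e_0\ \text{ otherwise}.$$
By Proposition 2 there is a power $c$ of $2r$, independent of the $u_i$, such that the map
$$y\mapsto c\,u(y)\,(yg)\otimes\tau(y),$$
extended by zero, is induced by a connected cobordism $X$ from $m$ tori to $m+2$ tori.

For $l=2,3$, let $\tilde D_l\to D_l$ be a $p$-fold cyclic cover of a disk branched at $l$ points, whose monodromies are nonzero and have sum zero. Such monodromies exist because $p$ is odd. The surface $\tilde D_l$ is connected and has Euler characteristic $p-l(p-1)$. Its $p$ boundary circles are freely permuted.

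Form $M$ from $X$ by gluing the first $m$ outputs to the inputs, and capping the last two outputs with $D_2\times S^1$ and $D_3\times S^1$. Form $\tilde M$ by gluing $p$ copies of $X$ in a cycle, and attaching $\tilde D_2\times S^1$ and $\tilde D_3\times S^1$ equivariantly. Then $\tilde M\to M$ is a connected $p$-fold branched cyclic cover.

The states contributing to the invariant of $M$ are the three fixed points of $I$. Those contributing for $\tilde M$ are the equivariant maps $\mathbb Z_p\to I$: three constant maps and $p$ bijections onto the free orbit. By (Z2), up to powers of $\kappa$,
$$w_r(M)=c\,\eta^2\,(u_0+\Delta u_2+\Delta u_3),$$
$$w_r(\tilde M)=c^p\eta^{5-3p}\big(u_0^p+\Delta^{2-p}u_2^p+\Delta^{3-2p}u_3^p+p\,u_1\big).$$

Both prefactors lie in $\Lambda^\times$, since $5-3p$ is even. For large $N$, the quotients $a'=a/(c\eta^2)$ and $b'=b/(c^p\eta^{5-3p})$ therefore lie in $\mathcal O$. Put $v_2=\Delta u_2$ and $v_3=\Delta u_3$. We must solve
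$$u_0+v_2+v_3=a',\qquad u_0^p+\epsilon^2v_2^p+\epsilon^3v_3^p+p\,u_1=b'.$$

By Lemma 6 and the bijectivity of the $p$th power map of $\mathcal O/p$, we can choose $v_2,v_3\in\mathcal O$ with
$$(\epsilon^2-1)v_2^p+(\epsilon^3-1)v_3^p\equiv b'-(a')^p\pmod p.$$
Define $u_0$ by the first equation. The second equation then holds modulo $p$, and a choice of $u_1$ makes it exact. ∎
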